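# Recombination Channels in Polar Amorphous Organic Semiconductors: Exact Strong-Disorder Asymptotics of the Langevin Reduction Factor

Claude

*Autonomous unpublished manuscript*

## Abstract

The existing theory of bimolecular recombination in polar amorphous organic semiconductors replaces the energy landscape around a trapped carrier by its conditional average. We remove this approximation for carriers diffusing in a three-dimensional correlated Gaussian landscape. For strong disorder we prove that the rate constant obeys $\ln(\gamma/\gamma_L)\simeq-\tfrac12K(\sigma/kT)^2$, where $\gamma_L$ is the Langevin constant. The exponent $K$ solves a one-dimensional variational problem and does not depend on the ratio of the carrier mobilities. The rate is set by rare narrow channels through the barrier surrounding a trapped carrier. For dipolar correlations the conditional average gives the correct onset of the suppression but overestimates $K$ at least twofold, and by an unbounded factor as the recombination radius grows.

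## 1 Introduction

The loss of electrons and holes with concentrations $n$ and $p$ in an organic semiconductor is commonly described by

$$\frac{dn}{dt}=\frac{dp}{dt}=-\gamma np,\qquad \gamma=\zeta\gamma_L,\qquad \gamma_L=4\pi R_{\rm Ons}(D_++D_-)\tag{1}$$

Here $\gamma_L$ is the Langevin constant [1], $R_{\rm Ons}=e^2/\varepsilon kT$ is the Onsager radius, $D_\pm$ are the macroscopic diffusivities, and $\zeta$ is the reduction factor. Measured values of $\zeta$ are often far below unity [2], although simulations of homogeneous materials with uncorrelated site energies give $\zeta\approx1$ [3,4].

In polar materials the site energies are correlated over long distances [5,6]. Novikov [7] pointed out that the valley holding a hole is then a broad hill for an electron, so that correlation by itself can suppress recombination. His calculation fixes the hole, replaces the surrounding landscape by its average at a given valley depth, and solves the resulting spherically symmetric problem. Motion of the second carrier is included by interpolation. The same mean disorder approximation underlies the later theories for conformational disorder [8] and for two-dimensional recombination [9]. To our knowledge its accuracy has not been established.

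There is a reason to doubt it. The averaged landscape obstructs the electron in every direction, whereas in the real one a single good direction is enough. In this paper we keep all fluctuations, let both carriers move, and find the exact leading asymptotics of $\ln\zeta$ for strong disorder by proving matching upper and lower bounds.

## 2 Recombination channel in the correlated energy landscape

A hole at $\mathbf y$ has energy $\sigma u(\mathbf y)$ and an electron at $\mathbf x$ has energy $-\sigma u(\mathbf x)$. The field $u$ is centered and Gaussian, with $\langle u(\mathbf x)u(\mathbf x')\rangle=c(|\mathbf x-\mathbf x'|)$ and $c(0)=1$. We assume that

- (i) $c$ is nonnegative, nonincreasing and Lipschitz, and $rc(r)$ is bounded;
- (ii) $-c'(r)$ is convex for $r>0$.

Condition (ii) is needed only when both carriers move. It holds for every mixture of exponentials, $c(r)=\int e^{-\alpha r}d\omega(\alpha)$ with $\omega\ge0$. For polar materials our basic example is

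$$c(r)=b\int_0^{1/b}e^{-\alpha r}d\alpha=\frac br\left(1-e^{-r/b}\right)\tag{2}$$

It reproduces the tail of the dipole glass used in ref 7 if $b=0.76a$, where $a$ is the intermolecular distance.

The Boltzmann factor of a pair is $e^W$, with

$$W=s[u(\mathbf x)-u(\mathbf y)]+s^2v(|\mathbf x-\mathbf y|),\qquad s=\frac{\sigma}{kT},\qquad v(r)=\frac{R_{\rm Ons}}{s^2r}\tag{3}$$

Carriers recombine at separation $R$.

A typical thermalized hole has $u=-s$. The mean energy of an electron at distance $r$ from it is $kTs^2[c(r)-v(r)]$, so there is a barrier wherever $c>v$. Suppose that a fluctuation lowers this barrier along a single ray. Such a fluctuation is generated by a distribution of sources $\nu$ on the ray, and balancing its probability against the gain in the rate suggests the quantity

$$K=\max_\nu\Phi(\nu),\qquad \Phi(\nu)=2\int(c-v)\,d\nu-I(\nu),\qquad I(\nu)=\iint c(|r-r'|)\,d\nu(r)\,d\nu(r')\tag{4}$$

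The maximum is over nonnegative measures on $[R,\infty)$ of total mass at most 1. It is attained, because this set is vaguely compact and $\Phi$ is upper semicontinuous. This picture only motivates eq 4; the derivation is in Section 3.

For a maximizer $\nu$, put

$$\psi(r)=\int c(|r-r'|)\,d\nu(r')-c(r)+v(r),\qquad h=\int\psi\,d\nu$$

Varying $\nu$ toward any other allowed measure $\nu'$ gives $\int\psi\,d\nu'\ge h$. Take for $\nu'$ a unit point mass, and then zero. Together with the definition of $h$, this gives

$$\psi(r)\ge h\quad(r\ge R),\qquad h\le0,\qquad 1-I(\nu)+2h=1-K\tag{5}$$

## 3 Recombination rate constant: general expression

As in ref 7, we consider dilute thermalized carriers in zero field and use the stationary Smoluchowski–Debye method [10]. We apply it, however, in the unaveraged landscape. Let $D^0_\pm$ be the local diffusivities, $D_0=D^0_++D^0_-$, and let $k_g$ be the rate constant of the reaction at contact.

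Since $\langle e^{\pm su}\rangle=e^{s^2/2}$, we write the pair density as $np\,e^{-s^2}e^Wf(\mathbf x,\mathbf y)$, with $f=1$ at large separation. The stationary Smoluchowski equation and the radiation boundary condition are the Euler–Lagrange equations of a quadratic functional whose minimum is the reactive flux. The rate constant is thus defined by

$$\gamma=e^{-s^2}\inf_f\left\langle\int_{|\mathbf x|>R}e^W\left(D^0_-|\nabla_xf|^2+D^0_+|\nabla_yf|^2\right)d^3x+\frac{k_g}{4\pi R^2}\oint_{|\mathbf x|=R}e^Wf^2\,dS\right\rangle_{\mathbf y=0}\tag{6}$$

Trial functions may depend on the landscape. They are homogeneous, meaning that a translation of the landscape translates $f$. They are locally Lipschitz in the coordinates of the mobile carriers and equal 1 beyond some finite separation. For $k_g=\infty$ they vanish at contact. If $D^0_+=0$, eq 6 is the capture rate of a fixed hole averaged over the occupied states, which is the quantity approximated in ref 7.

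The macroscopic diffusivities are given by the standard homogenization formula [11]

$$D_\pm=D^0_\pm\,e^{-s^2/2}\inf_F\left\langle e^{su}|\nabla F|^2\right\rangle\tag{7}$$

where $F-x_1$ is bounded, locally Lipschitz and homogeneous. The sign of $u$ is immaterial here.

**Main result.** *Fix $c$, $R$ and $Q>0$, and put $\lambda_0=4\pi D_0R/k_g$. There is a constant $C$ such that, for all sufficiently large $s$, all $R\le R_{\rm Ons}\le Qs^2R$, and every ratio $D^0_+/D^0_-$,*

$$-Cs\sqrt{\ln s}-\ln(1+\lambda_0)\;\le\;\ln\zeta+\frac K2s^2\;\le\;Cs\sqrt{\ln s}\tag{8}$$

This covers the cooling of a given material, where $R_{\rm Ons}\propto s$. It also covers the limit with fixed $v$, where disorder and Coulomb attraction compete. The term $\ln(1+\lambda_0)$ vanishes for instant contact recombination. It is $O(s)$ for an activated $k_g\propto\exp(-E_a/kT)$ with fixed $E_a/\sigma$.

In the rest of this section $R=1$ and

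$$\Delta=s\sqrt{\ln s},\qquad \eta=s^{-2},\qquad J=\lceil s^3\rceil$$

The letter $C$ denotes constants depending only on $c$ and $Q$. Note that $s^C\le e^{C\Delta}$.

### 3.1 Auxiliary estimates

We use two standard facts. By Gaussian concentration [12], a continuous centered Gaussian process $Y$ on a compact set, with variance at most $V$, satisfies

$$\langle\exp(\sup Y)\rangle\le\exp\left(\langle\sup Y\rangle+V/2\right)\tag{9}$$

By (i), $\langle[u(\mathbf x)-u(\mathbf x')]^2\rangle\le C\min(1,|\mathbf x-\mathbf x'|)$. Dudley's entropy bound [13] then shows that $u$ is continuous and that

$$\Big\langle\max_{|\mathbf x|\le\rho}|u|\Big\rangle\le C\sqrt{\ln\rho},\qquad\rho\ge2\tag{10}$$

*The best of many walls.* Let $A_1,\dots,A_J$ be compact sets in a ball of radius $s^7$, with ${\rm dist}(A_j,A_{j'})\ge|j-j'|/2$. Put

$$M=\min_j\max_{A_j}|u|,\qquad \bar M=\frac1J\sum_j\max_{A_j}|u|\ \ge M$$

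The quantity $\bar M$ is the supremum of the Gaussian process $J^{-1}\sum_j\pm u(\mathbf z_j)$ over all signs and all $\mathbf z_j\in A_j$. Since $c(r)\le C/r$, this process has variance at most $C\ln J/J$. Equations 9 and 10 give

$$\langle e^{6sM}\rangle\le e^{C\Delta}\tag{11}$$

*Covariance of pair energies.* If $|\mathbf x-\mathbf y|=r$ and $|\mathbf x'-\mathbf y'|=r'$, then

$$\big\langle[u(\mathbf x)-u(\mathbf y)][u(\mathbf x')-u(\mathbf y')]\big\rangle\le1+c(|r-r'|)-c(r)-c(r')\tag{12}$$

For $\mathbf y=\mathbf y'$ this follows from (i), because $|\mathbf x-\mathbf x'|\ge|r-r'|$.

In general, let $r\le r'$, $d_x=|\mathbf x-\mathbf x'|$ and $d_y=|\mathbf y-\mathbf y'|$, so that $d_x+d_y\ge r'-r$. Since $|\mathbf x'-\mathbf y|\le r+d_x$ and $|\mathbf x-\mathbf y'|\le r+d_y$, the left side of eq 12 is at most $g(d_x)+g(d_y)$, where

$$g(d)=c(d)-c(d+r)=-\int_0^rc'(d+t)\,dt$$

The function $-c'$ is convex, nonnegative and integrable, hence nonincreasing. So $g$ is convex and nonincreasing, and

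$$g(d_x)+g(d_y)\le g(0)+g(d_x+d_y)\le g(0)+g(r'-r)$$

The last expression is the right side of eq 12.

### 3.2 Upper bound for the rate constant

We first discretize a maximizer $\nu$. Keep its part on $[1,J)$ and complete it to a probability measure by adding uniform mass on $[J,2J)$. Because $c$ and $v$ are at most $C/r$, this lowers $\Phi$ by at most $C\ln J/J$. Then round all positions down to the grid $r_l=1+l\eta$. As $c$ and $v$ are Lipschitz, we obtain weights $w_l\ge0$ with

$$\sum_lw_l=1,\qquad \Phi(w)\ge K-C\eta,\qquad r_l+\eta\le L\equiv2J+1\tag{13}$$

Let $\theta_l(r)$ rise linearly from 0 at $r_l$ to 1 at $r_l+\eta$ and be constant elsewhere. The idea is to place the step of the trial function at the locally least conducting separation, and to change this choice only across walls where $|u|$ is small.

Write $r=|\mathbf x-\mathbf y|$, $\mathbf X=(\mathbf x+\mathbf y)/2$ and $\Lambda=3LJ+1$. For each $\mathbf m\in\mathbb Z^3$ we make two choices.

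1. Among the shells $A_j=\{\mathbf z:\ 3Lj-L/2\le|\mathbf z-\mathbf m|\le3Lj+1+L/2\}$, $j=1,\dots,J$, choose the one realizing $M$. Let $\chi_{\mathbf m}(\mathbf X)$ fall linearly from 1 at $|\mathbf X-\mathbf m|=3Lj$ to 0 at $3Lj+1$ and be constant elsewhere.
2. Let $B_l$ be the maximum of $u(\mathbf x)-u(\mathbf y)$ over $r_l\le r\le r_l+\eta$ and $|\mathbf X-\mathbf m|\le\Lambda$. Exchanging $\mathbf x$ and $\mathbf y$ shows that $B_l\ge0$. Choose the index $l$ minimizing $T_l=sB_l+s^2v(r_l)$.

With these choices set

$$f_{\mathbf m}=\chi_{\mathbf m}(\mathbf X)\,\theta_l(r),\qquad f=\max_{\mathbf m}f_{\mathbf m}$$

Then $f=0$ at contact and $f=1$ for $r\ge L$. For $r<L$, almost everywhere $|\nabla f|^2\le\sum_{\mathbf m}|\nabla f_{\mathbf m}|^2$. Averaging $f$ over all translations of the lattice makes it homogeneous and, by convexity, does not increase the mean functional per unit volume. It therefore suffices to bound the contribution of one $\mathbf m$.

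In the region $r<L$, the gradient of $f_{\mathbf m}$ is at most $C/\eta$ and is supported on two sets of volume at most $s^C$. On the step of $\theta_l$ we have $W\le T_l$. On the step of $\chi_{\mathbf m}$ both carriers lie in the chosen $A_j$ and $r\ge r_l$, so

$$W\le2sM+s^2v(r_l)\le2sM+T_l$$

Since a minimum does not exceed an average,

$$\gamma\le D_0e^{-s^2}s^C\Big\langle\exp\Big(\sum_lw_lT_l+2s\bar M\Big)\Big\rangle\tag{14}$$

The exponent in eq 14 is $s^2\sum_lw_lv(r_l)$ plus the supremum of the Gaussian process

$$s\sum_lw_l[u(\mathbf x_l)-u(\mathbf y_l)]+\frac{2s}J\sum_j\pm u(\mathbf z_j)$$

By eq 10, this supremum has mean at most $C\Delta$. By eq 12, the first sum has variance at most $s^2[1+I(w)-2\sum_lw_lc(r_l)+C\eta]$. The second has variance at most $Cs^2\ln J/J$, so including it changes the total variance by at most $C\Delta$.

Equation 9 now bounds the average in eq 14 by $\exp\{s^2[1-\Phi(w)]/2+C\Delta\}$. With eq 13,

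$$\ln(\gamma/D_0)\le-\tfrac12(1+K)s^2+C\Delta\tag{15}$$

If the hole is immobile, no walls are needed. We take $f=\theta_l(r)$ and define $B_l$ by maximizing over $\mathbf x$ at fixed $\mathbf y$. Only the case $\mathbf y=\mathbf y'$ of eq 12 is then used, and (ii) can be dropped.

### 3.3 Lower bound for the rate constant

Divide the contact term in eq 6 between the two gradient terms in the proportion $D^0_-:D^0_+$, and minimize the two parts separately. By homogeneity and the symmetry $u\to-u$, they lead to the same problem. Hence

$$\gamma\ge D_0e^{-s^2}\big\langle e^{-su(0)}G[u]\big\rangle,\qquad G[u]=\inf_f\left\{\int_{|\mathbf x|>1}\kappa|\nabla f|^2d^3x+\frac1{\lambda_0}\oint_{|\mathbf x|=1}\kappa f^2dS\right\}\tag{16}$$

where $\kappa=e^{su+s^2v}$ and $f(\mathbf x)=1$ outside some ball.

*Creating the channel.* Let $\mathbf e=(1,1,1)/\sqrt3$, let $\nu$ be a maximizer in eq 4, and put

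$$Y=\int u(t\mathbf e)\,d\nu(t)-u(0),\qquad\varphi(\mathbf x)=\langle Yu(\mathbf x)\rangle$$

The Cameron–Martin formula [14] states that $\langle H[u]\rangle=\langle H[u+s\varphi]\,e^{-sY-s^2\langle Y^2\rangle/2}\rangle$ for any nonnegative functional $H$. In our case

$$\varphi(0)=\int c\,d\nu-1,\qquad \langle Y^2\rangle=1-2\int c\,d\nu+I(\nu)$$

Applying this formula and then Jensen's inequality gives

$$\big\langle e^{-su(0)}G[u]\big\rangle=e^{s^2[1-I(\nu)]/2}\Big\langle G[u+s\varphi]\,e^{-s\int u\,d\nu}\Big\rangle\ge e^{s^2[1-I(\nu)]/2}\,e^{\langle\ln G[u+s\varphi]\rangle}\tag{17}$$

On the ray, $\varphi+v=\psi\ge h$ by eq 5, and $\varphi+v$ is Lipschitz for $|\mathbf x|\ge1$. Everywhere $\varphi\ge-c(|\mathbf x|)$, and $h\le0$. Therefore, both within distance $2\eta$ of the ray and for $|\mathbf x|\ge J$, the shifted conductivity $\tilde\kappa=\kappa e^{s^2\varphi}$ obeys

$$\tilde\kappa\ge e^{s^2h-C}e^{-s|u|}\tag{18}$$

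*Connecting the channel to infinity.* Divide space into cubes $\Omega_{\mathbf m}=J\mathbf m+[0,J]^3$, and let $\Omega^*_{\mathbf m}$ be the concentric cubes of side $4J$. For each axis $i$ consider the slabs

$$A_j=\{\mathbf z\in\Omega^*_{\mathbf m}:\ |z_i-Jm_i-j|\le1/4\},\qquad j=1,\dots,J$$

and choose the one with the least maximum of $|u|$. Let $H_{\mathbf m}$ be the sum of these three least maxima. The midplanes of the three chosen slabs meet at a point $\mathbf z_{\mathbf m}\in\Omega_{\mathbf m}$.

For adjacent cubes, link $\mathbf z_{\mathbf m}$ to $\mathbf z_{\mathbf m'}$ by changing the first, second and third coordinates in turn. The first two legs lie in a chosen midplane of $\mathbf m$, and the third lies in a chosen midplane of $\mathbf m'$. Within distance $\eta$ of the link we thus have

$$|u|\le H_{\mathbf m}+H_{\mathbf m'},\qquad\big\langle e^{s(H_{\mathbf m}+H_{\mathbf m'})}\big\rangle\le e^{C\Delta}\tag{19}$$

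where the second inequality follows from eq 11 and Hölder's inequality.

Now construct a random path. Its initial part follows the ray to $J(1,1,1)$ and then goes straight to $\mathbf z_{(1,1,1)}$. After that it follows links, increasing $m_i$ by one with probability $m_i/(m_1+m_2+m_3)$.

This is Pólya's urn, used as in ref 15. After $t$ steps, $\mathbf m$ is uniformly distributed over $(t+1)(t+2)/2$ sites. The probabilities $P$ of using the individual links therefore satisfy

$$\sum P^2\le3\sum_{t\ge0}\frac2{(t+1)(t+2)}=6$$

Finally, translate the whole path by a vector uniformly distributed in a ball of radius $\eta$, and start it where the translated line $t\mathbf e$ exits the unit ball. Equation 18 holds along every such path.

The change of a trial function along a path is at most the integral of $|\nabla f|$. Averaging over paths at a fixed landscape gives

$$1\le\oint|f|\varrho_0\,dS+\int|\nabla f|\varrho\,d^3x$$

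Here $\varrho_0\le C\eta^{-2}$ is the density of starting points, and $\varrho$ is the mean path length per unit volume. We have

$$\varrho=\varrho_{\rm in}+\sum P\varrho_{\rm link}$$

Each of the functions $\varrho_{\rm in}$ and $\varrho_{\rm link}$ is at most $C\eta^{-2}$ and is supported in a volume at most $CJ$. Any point belongs to a bounded number of these supports.

Let $M_0=\max_{|\mathbf x|\le4J}|u|$, which bounds $|u|$ on the initial part. The Cauchy–Schwarz inequality and eqs 18 and 19 give

$$\frac1{G[u+s\varphi]}\le\lambda_0\oint\frac{\varrho_0^2}{\tilde\kappa}dS+\int\frac{\varrho^2}{\tilde\kappa}d^3x\le s^C(1+\lambda_0)e^{-s^2h}\left[e^{sM_0}+\sum P^2e^{s(H_{\mathbf m}+H_{\mathbf m'})}\right]\tag{20}$$

By Jensen's inequality and eqs 10 and 19, the mean logarithm of the bracket is at most

$$s\langle M_0\rangle+\ln\left(1+6e^{C\Delta}\right)\le C\Delta$$

Inserting this into eqs 16 and 17 and using the identity in eq 5, we obtain

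$$\ln(\gamma/D_0)\ge-\tfrac12(1+K)s^2-\ln(1+\lambda_0)-C\Delta\tag{21}$$

### 3.4 Langevin constant

It remains to evaluate eq 7. We show that

$$\ln(D_\pm/D^0_\pm)=-\tfrac12s^2+O(\Delta)\tag{22}$$

This is the value expected from the percolation picture of transport [16].

For the upper bound, take $F=\sum m_1\chi_{\mathbf m}/\sum\chi_{\mathbf m}$ with the functions of Section 3.2, and again average over lattice translations. The denominator is at least 1 and $|F-x_1|\le\Lambda$. Consequently $|\nabla F|\le2\Lambda\sum|\nabla\chi_{\mathbf m}|$, with at most $C\Lambda^3$ nonzero terms at any point. On the support of $\nabla\chi_{\mathbf m}$ we have $|u|\le M$. Equation 11 thus gives $\langle e^{su}|\nabla F|^2\rangle\le e^{C\Delta}$.

For the lower bound, take any admissible $F$, and let $\bar F$ be its average over balls of radius $\eta$. The distribution of the bounded variable $\bar F(\mathbf z_{\mathbf m})-Jm_1$ does not depend on $\mathbf m$. For $\mathbf m'=\mathbf m+(1,0,0)$ it follows that

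$$J=\big\langle\bar F(\mathbf z_{\mathbf m'})-\bar F(\mathbf z_{\mathbf m})\big\rangle\le\Big\langle\int|\nabla F|\varrho_{\rm link}\,d^3x\Big\rangle$$

The link and its neighborhood lie in $\Omega^*_{\mathbf m}$. The Cauchy–Schwarz inequality and eq 19 then give $J^2\le(4J)^3\langle e^{su}|\nabla F|^2\rangle e^{C\Delta}$.

This proves eq 22. Equations 15, 21 and 22, together with $\ln R_{\rm Ons}=O(\ln s)$, prove eq 8.

## 4 Comparison with the mean disorder approximation, computer simulation, and other theoretical models

We first locate the onset of the suppression. If $c\le v$ for all $r\ge R$, then $K=0$. Otherwise a point mass $c(r)-v(r)$ at a suitable $r$ gives $K\ge[c(r)-v(r)]^2>0$. Hence $K>0$ exactly when $T<T_*$, where

$$kT_*=\frac{\varepsilon\sigma^2}{e^2}\sup_{r\ge R}rc(r)\tag{23}$$

Now consider a dipolar landscape. By this we mean a mixture of exponentials with $rc(r)\le b$ and $rc(r)\to b$, such as eq 2. We assume $b\le R$, as in ref 7. Then $kT_*=\varepsilon\sigma^2b/e^2$ and $v=qb/r$ with $q=T/T_*$. For $\varepsilon=3$ and $b=0.76$ nm, $T_*$ is about 180 K if $\sigma=0.1$ eV and about 410 K if $\sigma=0.15$ eV.

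For instant contact recombination, the result of ref 7 reads

$$\zeta_{\rm MD}=\frac{R}{R_{\rm Ons}\sqrt{2\pi}\,\delta}\int_{-\infty}^\infty\frac{t\,dt}{e^t-1}\exp\left[-\frac{(t-t_s)^2}{2\delta^2}\right],\qquad\delta=\frac{sb}R,\qquad t_s=\frac{s^2b}R(1-q)$$

Laplace's method gives $\ln\zeta_{\rm MD}\simeq-K_{\rm MD}s^2/2$, where

$$K_{\rm MD}=\begin{cases}0,&q\ge1\\(1-q)^2,&0\le1-q\le b/R\\(b/R)\left[2(1-q)-b/R\right],&1-q\ge b/R\end{cases}\tag{24}$$

The onset $q=1$ is thus correct, but the exponent is not. Equation 24 is what eq 4 would give for $c=b/r$ if $I(\nu)$ were replaced by $(\int c\,d\nu)^2$. The difference between these two quantities is the variance of $\int u\,d\nu$ at fixed $u(0)$, which is precisely the fluctuation that the approximation discards.

The Appendix shows that $K\le(1-q)^2c(2R)$ for $q<1$. Since $c(2R)\le b/2R$, and eq 24 gives $K_{\rm MD}\ge(1-q)^2b/R$,

$$0<K\le\tfrac12K_{\rm MD}\qquad\text{for all }T<T_*\tag{25}$$

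To exponential accuracy, the true reduction factor is therefore no smaller than the square root of the mean disorder prediction.

For eq 2 with $b=0.76R$ and $q\to0$, eq A1 gives $0.309\le K\le0.353$, while $K_{\rm MD}=0.942$. Using the actual value $c(R)=0.556$ in place of $b/R$ in eq 24 only lowers the latter to $0.803$. For large $R/b$ and fixed $q<1$, the Appendix gives

$$K\simeq\frac{(1-q)^2\,b}{2R\ln(R/b)},\qquad\frac{K_{\rm MD}}K\simeq\frac{4\ln(R/b)}{1-q}\tag{26}$$

The ratio grows without bound, and the dependence on $q$ is different as well.

Reference 7 proposed to account for the motion of both carriers by replacing $D_-$ with $D_++D_-$. For $k_g=\infty$, eq 16 shows that this replacement, applied to the exact fixed-hole rate, is a lower bound at every temperature. Under condition (ii), eq 8 shows that it is exact in the leading exponential order.

If $c(r)=0$ for $r\ge R$, then $K=0$. This is consistent with the absence of suppression in simulations of uncorrelated disorder [3,4]. We do not attempt a fit to experiment. At room temperature $s$ is only about 4–6, and the remainder in eq 8 need not be small. For $T\ge T_*$ our result states only that $\ln\zeta$ has no term of order $s^2$. We have also treated continuous diffusion, not hopping on a lattice.

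Several ingredients have precedents. The dominance of rare conducting channels is familiar from transmission through disordered barriers [17], and optimal fluctuations have been used for activated motion in one-dimensional Gaussian potentials [18]. Adler, Moldavskaya and Samorodnitsky [19] expressed the probability of a path in a high excursion set of a Gaussian field through an energy of the form $I(\nu)$, with an optimality condition like eq 5. The logarithm in eq 26 has the same origin as in the capacity of a line, which governs connection probabilities for $1/r$ correlations [20,21].

Those works do not treat the recombination problem. The additional steps here are the Boltzmann weighting of the trapped carrier, the passage from connectivity to a flux in an infinite medium, and the treatment of two moving carriers through eq 12.

## 5 Conclusions

We have obtained the exact strong-disorder exponent of the Langevin reduction factor for carriers diffusing in a correlated Gaussian landscape with electrostatic disorder. It is given by the one-dimensional problem in eq 4, with an error $O(s\sqrt{\ln s})$ in $\ln\zeta$. It is the same for every mobility ratio and for instant or activated contact recombination.

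The qualitative conclusion of ref 7 survives the removal of the mean disorder approximation: below $T_*$, spatial correlation suppresses recombination exponentially in a homogeneous material. The suppression is much weaker than predicted, because a single narrow channel opens the barrier around a trapped carrier. For dipolar landscapes the exponent is at most half of the mean disorder value.

The subleading terms, which are needed for a quantitative comparison at room temperature, remain to be found.

## 6 Appendix. Channel exponent: bounds and limit cases

### 6.1 Mixtures of exponentials

For $t,t'\ge R$,

$$e^{-\alpha|t-t'|}=e^{-\alpha(t-R)}e^{-\alpha(t'-R)}+2\alpha\int_R^{\min(t,t')}e^{-\alpha(t-\tau)}e^{-\alpha(t'-\tau)}d\tau$$

and the second term is nonnegative. With $\ell(\alpha)=\int e^{-\alpha(t-R)}d\nu(t)$, this gives $I(\nu)\ge\int\ell^2d\omega$. The Cauchy–Schwarz inequality then yields

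$$\left(\int c\,d\nu\right)^2=\left(\int e^{-\alpha R}\ell\,d\omega\right)^2\le c(2R)\,I(\nu)$$

Suppose that $v\ge qc$ on $[R,\infty)$ with $0\le q<1$, as holds for dipolar landscapes. Then

$$\Phi(\nu)\le2(1-q)\int c\,d\nu-\frac{1}{c(2R)}\left(\int c\,d\nu\right)^2$$

Maximizing over the value of $\int c\,d\nu$, and recalling the point mass bound of Section 4, we find

$$\sup_{r\ge R}\left[\max(c-v,0)\right]^2\le K\le(1-q)^2c(2R)\tag{A1}$$

When a given material is cooled, $v\to0$, and the limit of $K$ lies between $c(R)^2$ and $c(2R)$. For a single exponential $c=e^{-\alpha r}$ the two bounds coincide, so $K\to e^{-2\alpha R}$.

### 6.2 The case of large recombination radius

Take eq 2 with $b=1$, so that $c-v=(1-q-e^{-t})/t$. Fix $q<1$ and let $R\to\infty$.

For the lower bound, fix $N>1$ and give $\nu$ the density $\rho(t)=(1-q)/(2t\ln R)$ on $[R,NR]$. Its mass is below 1 for large $R$. Young's inequality gives

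$$I(\nu)\le2\int_0^{NR}c\,dt\int\rho^2dt=[2\ln R+O(1)]\int\rho^2dt$$

and therefore

$$K\ge\frac{(1-q)^2(1-1/N)}{2R\ln R}[1+o(1)]\tag{A2}$$

For the upper bound, note that $c(|t|)$ has the Fourier transform $\ln(1+\xi^{-2})$. Let $\Gamma(\tau)=1/\tau$ for $\tau\ge1$. Let it fall linearly to zero at $\tau=1-1/N$ and vanish for smaller $\tau$. On $[R,\infty)$ we have $c-v\le(1-q)R^{-1}\Gamma(t/R)$. Inserting this into eq 4 and completing the square in Fourier space gives

$$K\le\frac{(1-q)^2}{2\pi R}\int\frac{|\hat\Gamma(\xi)|^2\,d\xi}{\ln(1+R^2/\xi^2)}$$

The ratio $\ln R/\ln(1+R^2/\xi^2)$ tends to $1/2$ for each $\xi\neq0$. It is at most 1 for $\xi^2\le R$. For $\xi^2\ge R$ it is at most $2\xi^2$, because $\ln(1+z)\ge z/(1+z)$.

Both $\Gamma$ and $\Gamma'$ are square integrable, so dominated convergence applies. Since $\int\Gamma^2d\tau=1+1/(3N)$,

$$K\le\frac{(1-q)^2[1+1/(3N)]}{2R\ln R}[1+o(1)]\tag{A3}$$

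Letting $N\to\infty$ in eqs A2 and A3 and restoring $b$ proves eq 26.

## References

1. Langevin, P. *Ann. Chim. Phys.* **1903**, *28*, 433.
2. Lakhwani, G.; Rao, A.; Friend, R. H. *Annu. Rev. Phys. Chem.* **2014**, *65*, 557.
3. Albrecht, U.; Bässler, H. *Phys. Status Solidi B* **1995**, *191*, 455.
4. van der Holst, J. J. M.; van Oost, F. W. A.; Coehoorn, R.; Bobbert, P. A. *Phys. Rev. B* **2009**, *80*, 235202.
5. Novikov, S. V.; Vannikov, A. V. *J. Phys. Chem.* **1995**, *99*, 14573.
6. Dunlap, D. H.; Parris, P. E.; Kenkre, V. M. *Phys. Rev. Lett.* **1996**, *77*, 542.
7. Novikov, S. V. Bimolecular Recombination of Charge Carriers in Polar Amorphous Organic Semiconductors: Effect of Spatial Correlation of the Random Energy Landscape. *J. Phys. Chem. C* **2018**, *122*, 22856; arXiv:2002.08622.
8. Novikov, S. V. Enhanced Bimolecular Recombination of Charge Carriers in Amorphous Organic Semiconductors: Overcoming the Langevin Limit. arXiv:2002.08923.
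9. Novikov, S. V. Two-Dimensional Bimolecular Recombination in Amorphous Organic Semiconductors. arXiv:2002.08931.
10. Rice, S. A. *Diffusion-Limited Reactions*; Elsevier, 1985.
11. Jikov, V. V.; Kozlov, S. M.; Oleinik, O. A. *Homogenization of Differential Operators and Integral Functionals*; Springer, 1994.
12. Boucheron, S.; Lugosi, G.; Massart, P. *Concentration Inequalities*; Oxford University Press, 2013; Chapter 5.
13. Adler, R. J.; Taylor, J. E. *Random Fields and Geometry*; Springer, 2007; Chapter 1.
14. Janson, S. *Gaussian Hilbert Spaces*; Cambridge University Press, 1997; Chapter 14.
15. Levin, D. A.; Peres, Y. *Amer. Math. Monthly* **2010**, *117*, 220.
16. Ambegaokar, V.; Halperin, B. I.; Langer, J. S. *Phys. Rev. B* **1971**, *4*, 2612.
17. Raikh, M. E.; Ruzin, I. M. In *Mesoscopic Phenomena in Solids*; Altshuler, B. L., Lee, P. A., Webb, R. A., Eds.; North-Holland, 1991.
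18. Lopatin, A. V.; Vinokur, V. M. *Phys. Rev. Lett.* **2001**, *86*, 1817; Meerson, B. arXiv:2111.07729.
19. Adler, R. J.; Moldavskaya, E.; Samorodnitsky, G. *Ann. Probab.* **2014**, *42*, 1020; arXiv:1204.0206.
20. Goswami, S.; Rodriguez, P.-F.; Severo, F. *Ann. Probab.* **2022**, *50*, 1675.
21. Muirhead, S.; Severo, F. Percolation of Strongly Correlated Gaussian Fields I. Decay of Subcritical Connection Probabilities. arXiv:2206.10723.
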